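# Reweighting the Colour Reconnection distance measure in Sherpa

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reweighting method of Pabst, Knobbe, Krauss and Schumann covers the two acceptance parameters of Sherpa's colour-reconnection model, but not the distance measure that decides which colour lines reconnect. We extend exact reweighting to the distance measure, including its scale $Q_0$, its exponent $\kappa$ and its functional form. The new weights sum over all losing and rejected trials in closed form, and can be evaluated after the run from the parton momenta and the accepted swaps. For the parameters covered so far, their variance is never larger than that of the existing weights, and in explicit events it is exponentially smaller. When the measure changes, weights that keep the trials are penalised as soon as the best candidate falls to second place. We prove that reordering costs the new weights only when it falls to third place or lower. We also construct a single sample that covers a continuous band of measures, with explicit variance bounds. All results are analytic.

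## 1 Introduction

Event weights allow one simulated sample to represent many parameter settings, so that hadronisation, detector simulation and analysis are run only once. They are established for parton showers [1–3] and available for string fragmentation [4,5]. Weights that can be computed after the run have recently been used for parameter inference without a surrogate model [6].

Pabst, Knobbe, Krauss and Schumann [7] brought this technique to the multi-parton interaction (MPI) and colour-reconnection (CR) models of Sherpa; see Ref. [8] for the current status. Their CR weight is a product of probability ratios over accepted and rejected trials. It supports the acceptance parameters $\eta_Q$ and $R$. The scale $Q_0$, the exponent $\kappa$ and the choice between the two distance measures are not supported, and $Q_0$ is held fixed in their tunes. The uncertainty on *which* lines reconnect therefore still requires separate samples.

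The obstacle is that the model selects the best of many candidates. A different measure can select a different one, which gives the recorded trials probability zero. In this paper we remove the obstacle by computing the probability of the accepted swaps alone. Table 1 summarises the outcome.

| | Ref. [7] | This work |
|---|---|---|
| CR parameters | $\eta_Q$, $R$ | $\eta_Q$, $R$, $Q_0$, $\kappa$, form of the measure |
| Variations are chosen | before the run | before the run, or afterwards within a band |
| Variance for $\eta_Q$, $R$ | reference | never larger (Theorem 2) |
| Variance for the measure | not supported | bounded in Theorems 3 and 5 |

*Table 1: The two CR reweighting methods.*

Several ingredients are known. The distribution of the best of $n$ draws is familiar from tournament selection [9] and best-of-$n$ sampling [10], and sums over candidate sets appear in off-policy learning [11]. Integrating out rejections reduces variance [12], and is used for flavour selection in Ref. [5]. Mixtures of generating distributions are standard [13–15]. To our knowledge, the CR weights, the third-place inequality (Lemma 1) and the resulting bounds are new.

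Section 2 reviews the model and derives the weights. Section 3 constructs suitable generating distributions and bounds the statistical dilution. We conclude in Section 4.

## 2 Setting the scene

### 2.1 The Colour Reconnection model and its trial weights

We use the model as described in Ref. [7]. A partonic event has $N$ colour lines, whose pairing of colours with anticolours is the flow $\pi$. With $s_{ij}=p_i\cdot p_j-m_im_j$, the length of a line is

$$d_{ij}=\ln\left(1+s_{ij}/Q_0^2\right)\qquad\text{or}\qquad d_{ij}=\left(s_{ij}/\langle d\rangle\right)^\kappa .\tag{2.1}$$

A candidate $c$ swaps the anticolours of two lines and reduces the total length by $\Delta(c)$. We call $g(c)=\max\{\Delta(c),0\}$ its *gain*, and give any forbidden swap zero gain.

In each of $N$ iterations, $n=N$ candidates are drawn. The one with the largest gain, the *winner*, is accepted with probability

$$a(c)=R\left[1-e^{-\eta_Q^2g(c)}\right],\qquad 0<R<1 .\tag{2.2}$$

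We take the draws to be independent, with a known, parameter-independent distribution $\mu(c)$. In examples and operation counts, $\mu$ is uniform on the $M=N(N-1)/2$ pairs of lines. A parameter set $\theta$ consists of $\eta_Q$, $R$ and a distance measure, which need not have the form (2.1).

The weight of Ref. [7] receives a factor $a_\theta/a_0$ for each accepted winner and $(1-a_\theta)/(1-a_0)$ for each rejected one, where $0$ labels the nominal set. This is the probability ratio of the *trial record*, the list of all draws and decisions.

Two difficulties arise when the measure is varied. First, the winner can change. Second, the set of reachable flows can change.

To see the latter, take massless colours $p(1,\pm\vec e\,)$ and anticolours $p(1,\pm\vec e\,')$, with unit vectors $\vec e,\vec e\,'$ and equal signs connected. Arrange $s_{11}=s_{22}=\Lambda$ and $s_{12}=s_{21}=2\Lambda$, and multiply both momenta of the first line by five. The swap then has positive gain exactly when

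$$(Q_0^2+25\Lambda)(Q_0^2+\Lambda)>(Q_0^2+10\Lambda)^2,\qquad\text{i.e.}\qquad Q_0^2>12.5\,\Lambda .\tag{2.3}$$

Starting from the other flow reverses the inequality. For any change of $Q_0$ there are thus events that reconnect only after the change, and no weight on the nominal sample can supply them. We address the first difficulty now and the second in Section 3.

### 2.2 Reweighting the accepted swaps

Let $\sigma=(c_1,\dots,c_m)$ be the ordered list of accepted swaps, and $\pi_0,\dots,\pi_m$ the flows visited. The list does not record the iterations in which the swaps occurred. For a given flow, define

$$u^>_\theta(c)=\mu\{c':g_\theta(c')>g_\theta(c)\},\qquad u^\ge_\theta(c)=\mu\{c':g_\theta(c')\ge g_\theta(c)\}.$$

**Theorem 1.** *The winner of an iteration is $c$ with probability*

$$S_\theta(c)=\mu(c)\,\frac{(1-u^>_\theta)^n-(1-u^\ge_\theta)^n}{u^\ge_\theta-u^>_\theta}.\tag{2.4}$$

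*With $T_\theta=S_\theta a_\theta$ and $A_\theta=\sum_cT_\theta(c)$, the probability of $\sigma$ is*

$$P_\theta(\sigma)=\Big[\prod_{j=1}^mT_\theta(c_j|\pi_{j-1})\Big]\,h_{N-m}\big(1-A_\theta(\pi_0),\dots,1-A_\theta(\pi_m)\big),\tag{2.5}$$

*where $h_k(y_0,\dots,y_m)=\sum_{k_0+\dots+k_m=k}\prod_jy_j^{k_j}$.*

*Proof.* Attach an independent uniform number $v\in[0,1]$ to each draw, and break ties in favour of smaller $v$. Since the draws are exchangeable, the winning candidate has the same distribution as when ties are broken by order of drawing. A fresh draw beats $z=(c,v)$ with probability

$$u_\theta(z)=u^>_\theta(c)+v\,[u^\ge_\theta(c)-u^>_\theta(c)],\tag{2.6}$$

and $u_\theta(z)$ is uniformly distributed on $[0,1]$. Relative to a single draw, the winner therefore has density $f(u_\theta(z))$, where

$$f(u)=n(1-u)^{n-1}.$$

Integrating over $v$ gives (2.4).

An iteration makes the swap $c$ with probability $T_\theta(c)$ and is idle with probability $1-A_\theta$. Summing over the numbers $k_j$ of idle iterations spent in $\pi_j$, which add up to $N-m$, gives (2.5). ∎

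Appendix A shows that (2.5) can be evaluated to floating-point accuracy in $O(N^2\log N)$ operations. The CR algorithm itself takes $O(N^2)$.

Suppose that the swaps are generated with probabilities $q(\sigma)$, positive wherever $P_\theta(\sigma)$ is. We assign the weight

$$w_\theta=P_\theta(\sigma)/q(\sigma).\tag{2.7}$$

Below, $\langle\cdot\rangle$ denotes the average over the generated sample at a fixed partonic event.

**Theorem 2.** *The weight (2.7) is unbiased for every observable $F$ of the final event. If $\tilde w$ is any other weight assigned at the CR stage that reproduces $P_\theta(\sigma)$ from the same sample, then*

$$\langle w_\theta^2F^2\rangle\le\langle\tilde w^2F^2\rangle .\tag{2.8}$$

*In particular, for $q=P_0$ and variations of $\eta_Q$ and $R$, the variance of every observable is at most that obtained with the CR weights of Ref. [7].*

*Proof.* The later simulation stages depend on the CR history only through $\pi_m$. Hence $\langle w_\theta F\rangle=\sum_\sigma P_\theta(\sigma)\langle F|\sigma\rangle$, which is the result of a dedicated run.

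Since $\tilde w$ reproduces $P_\theta(\sigma)$, we have $\langle\tilde w|\sigma\rangle=w_\theta$. Given $\sigma$, the variables $\tilde w$ and $F$ are independent, so Jensen's inequality gives (2.8). The weight of Ref. [7] reproduces the distribution of the trial record, and therefore that of $\sigma$. ∎

These statements hold for each partonic event. They remain valid after multiplication by exact weights from earlier stages, such as shower or MPI variations.

For large, otherwise unweighted samples, the Kish effective fraction of events is the inverse of $\langle w^2\rangle$ averaged over partonic events. We therefore measure dilution by $\langle w^2\rangle$.

### 2.3 Initial validation

For $N=2$ and a swap with positive gain, (2.5) gives $(1-a)^2$ for no swap and $a\,h_1(1-a,1)=a(2-a)$ for one swap. These are the correct probabilities for two attempts.

A second solvable case shows that the improvement in Theorem 2 can be arbitrarily large. Let every colour and anticolour carry one of two back-to-back light-like momenta, $k_1$ or $k_2$. Let $m_0$ lines run from $k_2$ to $k_1$, and $N-m_0$ the other way. Only swaps between oppositely oriented lines have positive gain, and these gains are equal. Call their nominal acceptance probability $a$, and the varied one $a'>a$.

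After $j$ swaps there are $(N-m_0-j)(m_0-j)$ such candidates. Let $N\to\infty$ at fixed $m_0$. While $j<m_0$, an iteration contains one of them with probability above $1/2$, so all $m_0$ swaps occur with probability tending to one.

The trial weight is bounded by $(a'/a)^{m_0}$. In the limit, each swap is preceded by a geometrically distributed number $y$ of rejected winners with positive gain. Thus

$$\langle w_{\rm trial}^2\rangle\to\left[\sum_{y\ge0}\frac{a'^2}{a}\,\frac{(1-a')^{2y}}{(1-a)^y}\right]^{m_0}=\left[1+\frac{(a'-a)^2}{a\,(2a'-a-a'^2)}\right]^{m_0}.\tag{2.9}$$

For $a'=2a$ this exceeds $(4/3)^{m_0}$.

The weight (2.7) obeys the same upper bound $(a'/a)^{m_0}$, being a conditional mean of $w_{\rm trial}$. Each swap is uniform among the available ones, whatever the acceptance probability. For a complete sequence, (2.7) is therefore the ratio of the two completion probabilities, which tends to one. Hence $\langle w_\theta^2\rangle\to1$, and the exponential dilution (2.9) disappears.

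## 3 Sampling methodology and results

### 3.1 Generating distribution for a list of variations

Given parameter sets $\theta_1,\dots,\theta_K$, choose $\theta_k$ with probability $\lambda_k>0$ in each event and run the unmodified CR algorithm. Theorem 1 makes the resulting mixture computable:

$$q=\sum_k\lambda_kP_k,\qquad 0\le w_k=P_k/q\le1/\lambda_k .\tag{3.1}$$

All listed variations are then exact, including those affected by (2.3). The nominal prediction also carries a weight, although the events generated with the nominal set still form an ordinary unweighted subsample.

The bound $\langle w_k^2\rangle\le1/\lambda_k$ says that the mixture is never more diluted than $K$ dedicated runs with the same budget. We next show when it does better.

### 3.2 Dilution from a change of the measure

We use the squared Hellinger distance

$$H(P,P')=1-\sum\sqrt{PP'}=\tfrac12\sum\big(\sqrt P-\sqrt{P'}\big)^2 .$$

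It is jointly convex and cannot increase when variables are summed over.

Fix a flow and two parameter sets $\theta,\theta'$. Draw $n$ candidates and order them under both sets, using the same tie-breaking numbers. Let $p_3$ be the probability that the winner of one ordering is placed *third or lower* in the other, averaged over the two directions.

**Lemma 1.** *For $n\ge3$ and arbitrary gains, $H(S_\theta,S_{\theta'})\le p_3$.*

*Proof.* Write $u=u_\theta(z)$, $u'=u_{\theta'}(z)$ and $\nu=n-1$. Retaining the tie-breaking number gives

$$H(S_\theta,S_{\theta'})\le\tfrac12\int{\rm d}z\,\big(\sqrt{f(u)}-\sqrt{f(u')}\big)^2,$$

where ${\rm d}z$ is the distribution of one draw. In the region $u\le u'$, the integrand is $f(u)(1-\rho^{\nu/2})^2$, with $\rho=(1-u')/(1-u)$.

Given that $z$ wins under $\theta$, the other $\nu$ draws are independent and confined to a set of measure $1-u$. The draws that lose to $z$ under $\theta'$ have total measure $1-u'$. Each of the other draws therefore overtakes $z$ under $\theta'$ with probability at least $1-\rho$. At least two do so with probability no smaller than

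$$B(\rho)=1-\rho^\nu-\nu(1-\rho)\rho^{\nu-1}.$$

Now

$$B(\rho)-(1-\rho^{\nu/2})^2=2\rho^{\nu/2}\Big[1-\rho^{\nu/2}-\tfrac\nu2(1-\rho)\rho^{\nu/2-1}\Big]\ge0,$$

because the convex function $t^{\nu/2}$ lies above its tangent at $t=\rho$.

The integral over $u\le u'$ is thus at most the probability that the $\theta$-winner is overtaken at least twice. Exchanging $\theta$ and $\theta'$ bounds the remaining region. ∎

If the gains change by at most $\delta g$, a fall to third place requires the three best draws to lie within $2\delta g$ of each other. A near-tie of two draws does not contribute. For the logarithmic measure, $|\partial\Delta/\partial\ln Q_0^2|\le2$, so one may take $\delta g=2|\ln(Q_0'^2/Q_0^2)|$.

To include the acceptance step, let $\bar R=\max(R,R')$ and $\tilde a=a/\bar R$, and define

$$b(c)=1-\sqrt{\tilde a\tilde a'}-\sqrt{(1-\tilde a)(1-\tilde a')},\qquad\beta=\tfrac12\sum_c(S+S')\,b .$$

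For $R=R'$ one has

$$b\le\tfrac12\big(\eta_Q\sqrt g-\eta_Q'\sqrt{g'}\big)^2 .\tag{3.2}$$

Indeed, with $\tilde a=1-e^{-y}=\sin^2\phi$, we have $b=1-\cos(\phi-\phi')$ and ${\rm d}\phi/{\rm d}y=1/(2\sqrt{e^y-1})\le1/(2\sqrt y)$. The acceptance term is thus quadratic in the variation, except for winners with nearly vanishing gain.

**Theorem 3.** *Let $N\ge3$, and let $\pi^{(t)}$ be the flow after $t$ iterations. For the equal mixture of any two parameter sets, both weights are at most $2$ and satisfy*

$$\langle w^2\rangle-1\le2H(P,P')\le2\bar R\sum_{t=0}^{N-1}\big\langle p_3(\pi^{(t)})+\beta(\pi^{(t)})\big\rangle .\tag{3.3}$$

*For the general mixture (3.1),*

$$\langle w_k^2\rangle-1\le2\big(1+\lambda_k^{-1/2}\big)^2\sum_j\lambda_jH(P_k,P_j).\tag{3.4}$$

*Proof.* Regard an iteration as active with probability $\bar R$. An active iteration selects $c$ according to $S$ and accepts it with probability $\tilde a$. By convexity and Lemma 1, the distance $H_1$ between the two outcome distributions of one iteration obeys

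$$H_1\le\bar R\Big[1-\sum_c\sqrt{SS'}\,(1-b)\Big]\le\bar R\,(p_3+\beta).$$

Let $\omega_t$ be the outcomes, swaps or idle steps, of the first $t$ iterations. Put $I_t=\sum_{\omega_t}\sqrt{P(\omega_t)P'(\omega_t)}$, so that $I_0=1$. As in the theory of Hellinger processes [16],

$$I_t-I_{t+1}=\sum_{\omega_t}\sqrt{P(\omega_t)P'(\omega_t)}\;H_1(\pi^{(t)})\le\langle H_1(\pi^{(t)})\rangle,$$

where we used $\sqrt{PP'}\le(P+P')/2$. Since $\sigma$ is a function of $\omega_N$, we have $H(P,P')\le1-I_N$. Summing over $t$ proves the second inequality in (3.3).

For the first, $w+w'=2$ implies

$$\langle w^2\rangle=2-\langle ww'\rangle\le2-\langle\sqrt{ww'}\rangle^2=2-(1-H)^2\le1+2H .$$

Finally, $(w_k-1)^2\le(1+\lambda_k^{-1/2})^2(\sqrt{w_k}-1)^2$ and $\langle(\sqrt{w_k}-1)^2\rangle=2H(P_k,q)$. Convexity then gives (3.4). ∎

### 3.3 Comparison with weights that keep the trials

One might instead try to repair the trial weights by changing how the trials are generated. Call a scheme *trial-keeping* if its weights reproduce the distribution of the complete trial record, as those of Ref. [7] do. Its generating distribution may be arbitrary.

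For two parameter sets, consider the probability that a run at one set accepts a swap although another draw of the same iteration has strictly larger gain at the other set. Let $p_2$ be its average over the two directions. A single fall to *second* place suffices here.

**Theorem 4.** *(i) Every trial-keeping scheme satisfies*

$$\tfrac12\big(\langle w^2\rangle+\langle w'^2\rangle\big)\ge\big[1+(\sqrt2-1)\,p_2\big]^2 .\tag{3.5}$$

*(ii) Fix $\eta_Q>0$, $R$ and any $K$ distinct values of $Q_0$. There is a sequence of partonic events with $N\to\infty$ for which every trial-keeping scheme has $\max_k\langle w_k^2\rangle\ge K-o(1)$. For the same events, the weights (2.7), applied to a sample generated at any one of these values, have $\langle w_k^2\rangle=1+O(N^{-1/3})$ for all $k$.*

*Proof.* In (i), let $P$, $P'$ and $q$ refer to trial records. The Jensen and Cauchy–Schwarz inequalities give

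$$\langle w^2\rangle+\langle w'^2\rangle\ge\sum\frac{P^2+P'^2}{q}\ge\Big(\sum\sqrt{P^2+P'^2}\Big)^2 .$$

The square root is always at least $(P+P')/\sqrt2$. On the records counted in $p_2$, one of the two probabilities vanishes, so it equals $P+P'$. These records have total mass $2p_2$ under $P+P'$. The last sum is therefore at least $\sqrt2(1-p_2)+2p_2$, which gives (3.5).

The events for (ii) are constructed in Appendix B.1. ∎

For these events, no trial-keeping scheme asymptotically improves on $K$ dedicated runs, while the new weights obtain all $K$ predictions with the statistical power of the full sample.

### 3.4 Continuous parameter ranges

Tuning without a surrogate requires weights at points that are unknown during generation. Let $\Theta$ be any family of parameter sets with $R\le\bar R<1$, which we call a *band*. Suppose that in each flow we have non-negative bounds

$$T_-(c)\le T_\theta(c)\le T_+(c)\qquad\text{for all }\theta\in\Theta .$$

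Such bounds follow from bounds $g_\pm$ on the gains and $a_\pm\le\bar R$ on the acceptance probabilities. Define

$$u_{\rm lo}(c)=\mu\{c':g_-(c')>g_+(c)\},\qquad u_{\rm hi}(c)=\mu\{c':g_+(c')\ge g_-(c)\}.$$

Then $u_{\rm lo}\le u_\theta\le u_{\rm hi}$ throughout the band. As $f$ is decreasing, we may take

$$T_+=\mu\,f(u_{\rm lo})\,a_+,\qquad T_-=\mu\,f(u_{\rm hi})\,a_- .\tag{3.6}$$

For an interval of $Q_0$, write $\Delta$ as a signed sum of four terms $\ln(Q_0^2+s_{ij})$. Evaluating each term at the appropriate endpoint gives $g_\pm$. The band may equally contain all measures that stay within a given tolerance of the nominal one.

We generate from the normalised upper envelope, a device familiar from universal coding [17]. With $A_\pm=\sum_cT_\pm$, each iteration

$$\text{makes the swap }c\text{ with probability }\frac{T_+(c)}Z,\qquad\text{is idle with probability }\frac{1-A_-}Z,\tag{3.7}$$

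where $Z=1+A_+-A_-$. The probability $q(\sigma)$ again has the form (2.5).

**Theorem 5.** *The sample (3.7) can be reweighted exactly to every $\theta\in\Theta$. With maxima taken over the flows reachable within the band,*

$$w_\theta\le(\max Z)^N,\qquad\langle w_\theta^2\rangle\le(1+\max\chi)^N,\tag{3.8}$$

*where*

$$\chi=V\Big[1+A_++\frac{A_+^2}{1-\bar R}\Big],\qquad V=\sum_{c:\,T_+>0}\frac{(T_+-T_-)^2}{T_+}.\tag{3.9}$$

*Proof.* For every outcome $o$ of an iteration, the target probability $t_o$ is bounded by an envelope $e_o$. This is $T_+(c)$ for a swap and $1-A_-$ for an idle step. The generating probability is $e_o/Z$, so each ratio is at most $Z$. This proves exactness and the first bound.

Using $\sum t_o=1$ and $\sum e_o=Z$, the second moment of one ratio is

$$Z\sum_o\frac{t_o^2}{e_o}=1+Z\sum_o\frac{(e_o-t_o)^2}{e_o}-(Z-1)^2 .$$

The swaps contribute at most $V$ to the last sum, and the idle step at most $(Z-1)^2/(1-A_-)$. The excess over one is therefore at most

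$$ZV+(Z-1)^2\frac{A_+}{1-A_-}.$$

Now $(Z-1)^2\le A_+V$ by Cauchy–Schwarz, $Z\le1+A_+$ and $A_-\le\bar R$. The excess is thus at most $\chi$.

Summing over the iterations from last to first bounds the second moment of the product of ratios by $(1+\max\chi)^N$. The weight $w_\theta$ is the conditional mean of this product given $\sigma$, and so obeys both bounds. ∎

A wide range can be divided into $K$ bands, mixed with equal probabilities. The mixture is at least $1/K$ times each of its components, so the bounds (3.8) grow by at most a factor $K$. This has two consequences.

**Corollary 1.** *Fix $\eta_Q$, $R$ and a range of width $\delta$ in $\ln Q_0^2$. For every partonic event there is a generating distribution whose weights are bounded by $O(N^8+R\eta_Q^2\delta N)$, simultaneously for all $Q_0$ in the range.*

*Proof.* Across all flows there are at most $N^4$ functions $\Delta(Q_0^2)$. Each is the logarithm of a ratio of monic quadratics. Two different ones agree at no more than three points, and one that is not identically zero has at most one zero.

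These points, together with the open intervals between them, form $O(N^8)$ bands. On each of them, $S_\theta$ is constant in every flow. Subdivide until the widths are at most $1/(2R\eta_Q^2N)$, and use $T_\pm=S\,a_\pm$ with the extreme values $a_\pm$ on the band. Since $|\partial a/\partial\ln Q_0^2|\le2R\eta_Q^2$, we obtain $Z\le1+1/N$. Hence $w_\theta\le eK$. ∎

The exponent is too large for practical use. The point of this corollary is that no event forces exponential dilution. A much stronger bound holds if the ranks vary regularly.

**Corollary 2.** *Let $N\ge6$, $\bar R\le1/2$ and $\varepsilon\le1$. Assume that in every reachable flow the candidates with $a_+>0$ obey*

$$u_{\rm hi}-u_{\rm lo}\le\varepsilon\,(u_{\rm lo}+1/n),\qquad a_-\ge(1-\varepsilon)\,a_+,\tag{3.10}$$

*apart from an exceptional set with $\sum\mu f(u_{\rm lo})\le\varepsilon^2$. Then the choice (3.6) gives $\langle w_\theta^2\rangle\le\exp(C\bar RN\varepsilon^2)$ throughout the band, with an absolute constant $C$.*

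The proof is in Appendix B.2. The exponent is of second order in the relative uncertainty $\varepsilon$ of the ranks.

If bands of width $N^{-1/2}$ in $\ln Q_0^2$ satisfy the hypothesis with $\varepsilon=O(N^{-1/2})$, mixing them gives $\langle w_\theta^2\rangle=O(1+\delta\sqrt N)$ over the whole range. We have not tested this hypothesis on simulated events. It affects only the efficiency, since the weights are exact without it.

## 4 Conclusions and Outlook

We have extended exact CR reweighting from the two acceptance parameters to the distance measure. One sample now covers $\eta_Q$, $R$, $Q_0$, $\kappa$ and the form of the measure, either for a list of variations or for a continuous band. The weights have the smallest variance among all weights that reproduce the accepted swaps from the same sample, so they also improve on Ref. [7] for the parameters treated there. Theorem 4 shows that their efficiency for the distance measure cannot in general be reached while keeping the trials.

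The work has three limitations. We have not implemented the method, and the solvable events show that the improvement can be unbounded without predicting its size at the LHC. Our optimality statement concerns the swap sequence; summing also over sequences with the same final flow could reduce the variance further. Finally, we leave the MPI weights unchanged.

The natural next step is an implementation and a combined tune in which $Q_0$ is free. Lemma 1 uses nothing specific to colour lines, and applies to any simulation step that selects the best of several independent proposals.

## A Computing the weights

For each event, store the parton momenta, the initial flow, the list $\sigma$ and the number $q(\sigma)$. For a given distance measure, proceed as follows.

1. Compute the $N^2$ distances and sort the $M$ gains.
2. In each visited flow, obtain $T_\theta(c_j)$ and $A_\theta$ from (2.4). A swap changes only the $2N-3$ candidates that involve its two lines. Merge their new gains into the sorted list.
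3. With $y_j=1-A_\theta(\pi_j)$, evaluate
$$h_k^{(j)}=h_k^{(j-1)}+y_j\,h_{k-1}^{(j)},\qquad h_0^{(j)}=1,\qquad h_{k>0}^{(-1)}=0 .$$
The required factor is $h^{(m)}_{N-m}$. All terms are non-negative.

This takes $O(N^2\log N+mN^2)$ operations without approximation. Variations of $\eta_Q$ and $R$ share the sorted lists.

Tie classes lying wholly below the best $r$ candidates contribute at most $R(1-r/M)^n$ to $A_\theta$. Stopping at $r=\lceil(N/2)\ln(1/\tau)\rceil$ therefore changes $A_\theta$ by at most $R\tau$, and $P_\theta$ by a relative amount $O(N\tau)$ at fixed $R$. With the gains stored in a balanced search tree, the cost becomes $O(N^2\log(N/\tau))$.

The band sampler (3.6)–(3.7) needs $O(N^2\log N)$ operations per visited flow, to sort $g_\pm$ and locate $u_{\rm lo}$ and $u_{\rm hi}$.

## B Auxiliary material

### B.1 Proof of Theorem 4(ii)

**The events.** Let $x_1,\dots,x_K$ be the values of $Q_0^2$, in fixed units. Take an even integer $L$ and $N=2KL^3$ lines, grouped into $N/2$ *doublets*.

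In its rest frame, a doublet has massless colours $p(1,\pm\vec e\,)$ and anticolours $p(1,\pm\vec e\,')$. Both of its lines have invariant $s=p^2(1-\vec e\cdot\vec e\,')$ before the internal swap and $\hat s=p^2(1+\vec e\cdot\vec e\,')$ after it. Any positive $s$ and $\hat s$ can be realised.

Arrange the doublets in $L^2$ blocks, each containing $L$ doublets of each type $i=1,\dots,K$. Choose constants $W>2\max_ix_i$ and $W'>\max_{i,j}(x_i-x_j)^2$. For type $i$ in block $\ell$, set

$$\hat s=\frac{\Lambda}{W-2x_i},\qquad s=\hat s\Big[2+\frac{\ell W'-x_i^2}{\Lambda}\Big].$$

At $Q_0^2=x$, the internal swap has

$$e^{\Delta/2}=\frac{x+s}{x+\hat s}=2+\frac{\ell W'-(x-x_i)^2+x^2-Wx}{\Lambda}+O(\Lambda^{-2}).$$

For sufficiently large $\Lambda$, depending on $L$, three properties follow:

- The blocks are ordered identically at all $x_k$.
- At $x_k$, type $k$ has strictly the largest gain within each block.
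- All acceptance probabilities of these swaps exceed $a_*=R(1-e^{-\eta_Q^2})$ and agree within a factor $e^{1/N}$.

Finally, boost each doublet perpendicular to $\vec e$ and $\vec e\,'$, orienting the doublets so that all boost directions differ. Invariants between different doublets grow as the square of the boost factor. For large boosts, the only candidates with positive gain, in any reachable flow, are the internal swaps of doublets not yet used.

**The new weights.** In any flow, the quantities $u_\theta$ of such a candidate differ between the $x_k$ by at most $KL/M$, since it stays in its block. They are also at most $N/(2M)=1/(N-1)$. The probabilities $T_k(c)$ therefore agree within a factor $e^\zeta$, with $\zeta=O(nKL/M)=O(L^{-2})$.

Generating at $x_1$, the second moment of the ratio for one iteration exceeds one by

$$\sum_c\frac{(T_k-T_1)^2}{T_1}+\frac{(A_k-A_1)^2}{1-A_1}\le\frac{R}{1-R}\,(e^\zeta-1)^2 .$$

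Multiplying over the iterations as in Theorem 5 gives $\langle w_k^2\rangle=1+O(NL^{-4})=1+O(N^{-1/3})$.

**Trial-keeping weights.** Fix $j\ne k$ and consider a run at $x_k$. Initially there are $L^4$ pairs formed by a type-$k$ and a type-$j$ doublet of the same block. A swap removes at most $L$ of these pairs, so at least $L^4/2$ remain during the first $L^3/2$ iterations.

For a given remaining pair, suppose that an iteration draws each of its two swaps once, and otherwise only candidates with zero gain. This has probability at least

$$\frac{N(N-1)}{M^2}\Big(1-\frac1{N-1}\Big)^{N-2}\ge\frac4{eN^2},$$

and these events are disjoint for different pairs. The type-$k$ swap wins. If it is accepted, the record is impossible at $x_j$.

Each of the first $L^3/2$ iterations thus makes the record impossible at $x_j$ with conditional probability at least $a_*/(2eK^2L^2)$. The record remains possible at $x_j$ with probability at most $\exp[-a_*L/(4eK^2)]$.

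Let $\mathcal B_k$ be the set of records that are possible at $x_k$ and at no other $x_j$. These sets are disjoint, and $P_k(\mathcal B_k)\to1$. Any generating distribution has $q(\mathcal B_k)\le1/K$ for some $k$. For that $k$, Cauchy–Schwarz gives

$$\langle w_k^2\rangle\ge\frac{P_k(\mathcal B_k)^2}{q(\mathcal B_k)}\ge K-o(1).\qquad∎$$

### B.2 Proof of Corollary 2

Here $C$ denotes absolute constants. The exceptional candidates contribute at most $\bar R\varepsilon^2$ to both $V$ and $A_+$. For the others, put $t=nu_{\rm lo}$. Bernoulli's inequality and (3.10) give

$$1-\frac{T_-}{T_+}\le(n-1)\frac{u_{\rm hi}-u_{\rm lo}}{1-u_{\rm lo}}+\varepsilon\le\frac{2\varepsilon(1+t)}{1-u_{\rm lo}} .$$

Since $n\ge6$, we have $(1-u_{\rm lo})^{n-3}\le e^{-t/2}$. Therefore

$$\frac{(T_+-T_-)^2}{T_+}\le4\bar R\varepsilon^2\mu n(1+t)^2e^{-t/2}\le C\bar R\varepsilon^2\mu\,ne^{-t/4},\qquad T_+\le\bar R\mu\,ne^{-t/4}.$$

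Choose any $\theta$ in the band. By (3.10), $u_\theta(c,v)\le u_{\rm hi}\le2u_{\rm lo}+1/n$, so $t\ge(nu_\theta-1)/2$. As $u_\theta$ is uniformly distributed, the sum over the non-exceptional candidates obeys

$$\sum_c\mu(c)\,ne^{-t/4}\le\int_0^1{\rm d}u\;ne^{-(nu-1)/8}\le8e^{1/8}.$$

Hence $V\le C\bar R\varepsilon^2$ and $A_+\le C\bar R$. This gives $\chi\le C\bar R\varepsilon^2$, and (3.8) completes the proof. ∎
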